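\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tr}{^{\mathsf{t}}}
\newcommand{\isom}{\simeq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\cok}{cok}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\title{Pointed cokernels and random Cuntz-Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
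We find the limiting distribution, at all primes simultaneously, of the invariant $(K_0,[1])$ that classifies the $C^*$-algebra of a random graph. We treat directed graphs of any fixed edge density and uniformly random undirected graphs. In these cases we prove the conjecture of Jacelon and Khavkine on the probability that the algebra is a Cuntz algebra. We show that their conjectured probability of obtaining a Cuntz polygon from an undirected graph is false at every density, and we give the correct value for uniformly random graphs. We also prove their conjecture on the probability that a random subshift of finite type is flow equivalent to a full shift.
\end{abstract}

\maketitle

\section{Introduction}

To a finite directed graph $\Gamma$ with $n\times n$ adjacency matrix $A$, Cuntz and Krieger \cite{CK} attached a $C^*$-algebra $C^*(\Gamma)$. Suppose that $\Gamma$ is strongly connected and is not a single cycle. Let
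$$
K:=\cok(I-A\tr)=\Z^n/(I-A\tr)\Z^n,
$$
and let $u\in K$ be the class of $\one=(1,\dots,1)\tr$. Then $K$ is the $K_0$-group of $C^*(\Gamma)$ and $u$ is the class of the unit. The pair $(K,u)$ is a complete isomorphism invariant of $C^*(\Gamma)$, and $K$ alone is a complete invariant of stable isomorphism \cite{Ror,Phi}. For example, one vertex with $N\geq 2$ loops gives the Cuntz algebra $\cO_N$, with invariant $(\Z/(N-1)\Z,1)$.

Jacelon and Khavkine \cite{JK} asked which algebras arise from random graphs. Fix $0<q<1$. In the \emph{directed model} $D_{n,q}$, the entries of $A$ are independent, and each is $1$ with probability $q$ and $0$ otherwise. In the \emph{undirected model} $E_{n,q}$, the matrix $A$ is symmetric and its entries on and above the diagonal are chosen in this way. Both models allow loops. Jacelon and Khavkine also introduced \emph{Cuntz polygons}. These are graph algebras of the above kind whose invariants are the pairs
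$$
\Big(\bigoplus_{i=1}^k \Z/m_i\Z,\ (1,\dots,1)\Big),\qquad m_1,\dots,m_k\geq 1
$$
(see \cite[Section 2]{JK}). They observed that existing results on random matrices do not locate $u$ inside $K$, and so do not give the probabilities of exact isomorphism. From heuristics and simulations, they made the following predictions.

\begin{conjecture}[from Conjecture 3.11 of \cite{JK}]\label{C:JK}
Let $0<q<1$. As $n\to\infty$,
\begin{enumerate}
\item $\P(C^*(D_{n,q})\text{ is isomorphic to a Cuntz algebra})\to \prod_{k\geq 2}\zeta(k)^{-1}$,
\item $\P(C^*(E_{n,q})\text{ is isomorphic to a Cuntz algebra})\to \zeta(2)^{-1}\prod_{k\geq 1}\zeta(2k+1)^{-1}$,
\item $\P(C^*(E_{n,q})\text{ is isomorphic to a Cuntz polygon})\to \zeta(2)^{-1}\approx 0.608$.
\end{enumerate}
\end{conjecture}

In this paper we prove (1) for every $q$, prove (2) for $q=1/2$, and disprove (3) for every $q$. These results all follow from one theorem on the distribution of $(K,u)$. We first describe the limiting measures.

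For a finite abelian $p$-group $G$, let
\begin{align*}
\mu^D_p(G)&:=\frac{1}{|\Aut(G)|}\prod_{i\geq 1}(1-p^{-i}),\\
\mu^E_p(G)&:=\frac{\#\{\text{perfect symmetric pairings } G\times G\to\Q/\Z\}}{|G||\Aut(G)|}\prod_{i\geq 1}(1-p^{1-2i}).
\end{align*}
These are probability measures. They govern cokernels of random square matrices \cite{W19} and of random symmetric matrices \cite{W17}, respectively. We write $\mu_p$ for $\mu_p^D$ in the directed model and for $\mu^E_p$ in the undirected model.

A \emph{pointed group} is an abelian group $G$ together with an element $g\in G$, and isomorphisms of pointed groups must respect this element. We extend $\mu_p$ to isomorphism classes of finite pointed $p$-groups by taking $g$ uniformly at random in $G$. The pointed measure $\mu_p^D$ was studied by Wood \cite{W18} as a model for class groups with a marked ideal class.

\begin{theorem}[Distribution of $(K,u)$]\label{T:main}
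Fix $0<q<1$ and one of the two models. For each prime $p$, let $\cS_p$ be a set of isomorphism classes of finite pointed $p$-groups. Let $\Pi_n$ be the probability that $K$ is finite and that the $p$-part of $(K,u)$ lies in $\cS_p$ for every prime $p$. Then
$$
\limsup_{n\to\infty}\Pi_n\leq \prod_p\mu_p(\cS_p).
$$
Moreover, $\Pi_n$ converges to this product in each of the following cases.
\begin{enumerate}
\item The model is $D_{n,q}$ or $E_{n,1/2}$, and for all large $p$ the set $\cS_p$ contains every $(G,g)$ such that $g$ generates $G$.
\item The model is $E_{n,q}$, and for all large $p$ the set $\cS_p$ contains every $(G,g)$ such that $G$ is cyclic.
\end{enumerate}
\end{theorem}

For a nontrivial finite abelian $p$-group $G$, let $\nu(G)$ be the number of its cyclic factors that have the largest order. For $*\in\{D,E\}$, define
$$
\beta^*:=\prod_p\Big(1-\sum_{G\neq 0}\mu^*_p(G)\,p^{-\nu(G)}\Big).
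$$
Numerically, $\beta^D\approx 0.507$ and $\beta^E\approx 0.593$.

\begin{theorem}[Cuntz algebras and Cuntz polygons]\label{T:Cuntz}
As $n\to\infty$, the probabilities of the following properties of $C^*(\Gamma)$ have the limits shown.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c}
 & \Gamma=D_{n,q} & \Gamma=E_{n,1/2}\\ \hline
\text{is a Cuntz algebra} & \prod_{k\geq 2}\zeta(k)^{-1}\approx 0.436 & \zeta(2)^{-1}\prod_{k\geq 1}\zeta(2k+1)^{-1}\approx 0.482\\
\text{is a Cuntz polygon} & \beta^D & \beta^E
\end{array}
$$
For every $q$, we have
$$
\limsup_{n\to\infty}\P(C^*(E_{n,q})\text{ is isomorphic to a Cuntz polygon})\leq \beta^E<\zeta(2)^{-1},
$$
and the probability that $C^*(E_{n,q})$ is stably isomorphic to a Cuntz algebra tends to $\prod_{k\geq1}\zeta(2k+1)^{-1}\approx 0.794$.
\end{theorem}

The graph $\Gamma$ also defines a subshift of finite type. Jacelon and Khavkine conjectured that for $D_{n,q}$ this shift is flow equivalent to a full shift about $42\%$ of the time, and they proved special cases. We prove this for every $q$.

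\begin{theorem}[Full shifts]\label{T:shift}
Let $0<q<1$. The probability that the two-sided shift of $D_{n,q}$ is flow equivalent to a full shift tends to
$$
\frac12\prod_p\Big(1+\frac{1}{p^2-p}\Big)\prod_{k\geq 2}\zeta(k)^{-1}\approx 0.423.
$$
The probability that its one-sided shift is continuously orbit equivalent to a full shift tends to $\frac12\prod_{k\geq2}\zeta(k)^{-1}\approx 0.218$.
\end{theorem}

We also answer a question of \cite{JK} by showing that random regular multigraphs give Cuntz polygons with probability tending to $0$ (Proposition~\ref{P:regular}).

Some of the problems in \cite{JK} remain open. For $q\neq 1/2$ we prove only the upper bound in Conjecture~\ref{C:JK}(2). We do not determine the distribution of the sign of $\det(I-A)$ in the undirected model, or the probability that $K$ is cyclic for regular graphs.

Without the marked element, the distribution of $K$ at finitely many primes is due to Wood \cite{W17,W19}. Nguyen and Wood \cite{NW22,NW} treated all primes simultaneously for matrices with identically distributed entries and for Laplacians, and in particular they found the probability that the cokernel is cyclic. The probability of stable isomorphism to a Cuntz algebra for $D_{n,q}$ is computed in \cite{JK}. Our problem has two further features: the diagonal is shifted, and the marked vector $\one$ is not random.

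To prove Theorem~\ref{T:main} at finitely many primes, we compute pointed moments in the sense of \cite{W18}. We recover the distribution from them by M\"obius inversion, as in the work of Sawin and Wood \cite{SW}. At large primes we use the idea of Nguyen and Wood that a nonzero determinant has only $O(n\log n)$ prime factors, so it suffices to rule out each of them with probability somewhat better than $1/n$. We obtain the bound $n^{-3/2}$ by showing that kernel vectors, modulo every prime at once, take many different values. This requires only a count of set partitions, and no inverse Littlewood-Offord theorem. In the undirected model we replace $\one$ by a random vector using Seidel switching. We take this device, and the averaging over deleted coordinates in Section~\ref{S:large}, from Xiang's work on generalized spectra \cite{Xia}. Switching is the only step that needs $q=1/2$.

\subsection{Outline of the paper}
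In Section~\ref{S:meas} we compute the local probabilities and prove that $\beta^E<\zeta(2)^{-1}$. In Section~\ref{S:local} we find the distribution of $(K,u)$ at finitely many primes. In Section~\ref{S:kernel} we prove the anti-concentration bound for kernel vectors, and in Section~\ref{S:large} we use it to control the large primes. In Section~\ref{S:proofs} we prove Theorems~\ref{T:main} and \ref{T:Cuntz}. In Section~\ref{S:further} we treat shifts and regular graphs.

\subsection{Notation}
The letter $p$ always denotes a prime, and $[n]=\{1,\dots,n\}$. We write $\Sur((B,b),(G,g))$ for the set of surjective homomorphisms $B\to G$ sending $b$ to $g$, and $\Aut(G,g)$ for the stabilizer of $g$ in $\Aut(G)$. For a vector $v$ and a set $J$ of indices, $v_J$ is the restriction of $v$ to $J$. The distance from a real number $\theta$ to $\Z$ is $\|\theta\|$. Throughout, $n$ is assumed to be sufficiently large.

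\section{Measures on pointed groups}\label{S:meas}

We first express the properties in Theorem~\ref{T:Cuntz} one prime at a time.

\begin{lemma}\label{L:dictionary}
Let $\Gamma$ be strongly connected and not a single cycle. Then $C^*(\Gamma)$ is
\begin{enumerate}
\item stably isomorphic to a Cuntz algebra if and only if $K$ is finite and cyclic,
\item isomorphic to a Cuntz algebra if and only if $K$ is finite and generated by $u$,
\item isomorphic to a Cuntz polygon if and only if $K$ is finite and the order of $u$ equals the exponent of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the classification recalled in the introduction. For (3), the order of $(1,\dots,1)\in\bigoplus\Z/m_i\Z$ is the least common multiple of the $m_i$, which is the exponent. Conversely, an element of maximal order in a finite abelian group $K$ generates a direct summand, and the isomorphism class of the complement is determined by $K$. So all such elements lie in a single $\Aut(K)$-orbit. If we write $K$ as a sum of cyclic groups, this orbit contains $(1,\dots,1)$.
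\end{proof}

\begin{lemma}[Local probabilities]\label{L:localprob}
Let $(G,g)$ be distributed according to $\mu_p$, and put $x=1/p$.
\begin{enumerate}
\item The probability that $G$ is cyclic is $\big(1+\frac{x^2}{1-x}\big)\prod_{i\geq2}(1-x^i)$ for $\mu_p^D$, and is $\prod_{i\geq 2}(1-x^{2i-1})$ for $\mu^E_p$.
\item The probability that $g$ generates $G$ is $\prod_{i\geq2}(1-x^i)$ for $\mu_p^D$, and is $(1-x^2)\prod_{i\geq 2}(1-x^{2i-1})$ for $\mu^E_p$.
\item The probability that $g$ has maximal order is $1-\sum_{G\neq0}\mu_p(G)x^{\nu(G)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\geq 1$ we have $\mu^D_p(\Z/p^a\Z)=\mu_p^D(0)x^a/(1-x)$ and $\mu^E_p(\Z/p^a\Z)=\mu_p^E(0)x^a$. A uniform element generates $\Z/p^a\Z$ with probability $1-x$. Summing over $a$ and adding the trivial group gives (1) and (2). In a nontrivial group $G$, the elements of less than maximal order form a subgroup of index $p^{\nu(G)}$, which gives (3).
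\end{proof}

Parts (1) and (2) show that, for $\mu_p^E$, the element $g$ has maximal order with probability $1-p^{-2}$ conditional on $G$ being cyclic. This is the Euler factor in Conjecture~\ref{C:JK}(3). The unconditional probability is smaller.

\begin{proposition}\label{P:smaller}
For every prime $p$, we have $\sum_{G\neq 0}\mu^E_p(G)p^{-\nu(G)}>p^{-2}$. In particular, $\beta^E<\zeta(2)^{-1}$.
\end{proposition}

\begin{proof}
Let $x=1/p$ and $G=\Z/p^a\Z\times\Z/p^b\Z$ with $a\geq b\geq1$. If $a>b$, then $G$ has $p^{a+2b}(1-x)^2$ perfect symmetric pairings and $p^{a+3b}(1-x)^2$ automorphisms, so $\mu_p^E(G)=\mu_p^E(0)x^{a+2b}$. If $a=b$, these counts are $p^{3b}(1-x)$ and $p^{4b}(1-x)(1-x^2)$, so $\mu_p^E(G)=\mu_p^E(0)x^{3b}/(1-x^2)$. Thus the groups of rank $1$ or $2$ contribute
$$
\mu_p^E(0)\left(\frac{x^2}{1-x}+\frac{x^5}{(1-x)(1-x^3)}+\frac{x^5}{(1-x^2)(1-x^3)}\right)
=x^2(1+z)\prod_{i\geq 3}(1-x^{2i-1})
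$$
to the sum, where $z=x^3/(1+x)$. Since $x\leq 1/2$, the last product is at least $1-x^5/(1-x^2)\geq 1-z/2$. Finally, $(1+z)(1-z/2)>1$ because $0<z<1$.
\end{proof}

\section{Pointed moments and finitely many primes}\label{S:local}

In this section $M=I-A\tr$, in either model and for any $q$. For a finite abelian group $G$, put $\mm(G)=1$ in the directed model and $\mm(G)=|\wedge^2G|$ in the undirected model. For a finite set $P$ of primes, let $K_P=K\otimes\prod_{p\in P}\Z_p$ and $\mu_P=\prod_{p\in P}\mu_p$. We continue to write $u$ for the image of $u$ in $K_P$ or in a quotient of $K$.

A homomorphism $F:\Z^n\to G$ is a \emph{code of distance $w$} if it remains surjective whenever fewer than $w$ standard basis vectors are omitted. We use the following results of Wood. They hold for square or symmetric matrices whose free entries are independent and lie in each residue class modulo each prime with probability bounded away from $1$. The entries need not be identically distributed, so the results apply to $M$.

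\begin{proposition}[Wood]\label{P:Wood}
Let $G$ be a finite abelian group. As $n\to\infty$, the following hold.
\begin{enumerate}
\item $\E|\Sur(K,G)|\to\mm(G)$.
\item For fixed $\delta>0$, we have $\P(FM=0)=(\mm(G)+o(1))|G|^{-n}$, uniformly over codes $F:\Z^n\to G$ of distance $\delta n$.
\item If $P$ contains the primes dividing $|G|$, then $\P(K_P\isom G)\to\mu_P(G)$.
\end{enumerate}
\end{proposition}

See \cite[Sections 2 and 3]{W19} for the directed case, and \cite[Section 4, Theorems 6.1 and 8.3, and Corollary 9.2]{W17} for the symmetric case.

\begin{lemma}[Pointed moments]\label{L:moments}
For every finite pointed group $(G,g)$, we have
$$
\E|\Sur((K,u),(G,g))|\to \mm(G)/|G|.
$$
\end{lemma}

\begin{proof}
The expectation is the sum of $\P(FM=0)$ over the surjections $F:\Z^n\to G$ with $F(\one)=g$. If $F$ is not a code of distance $\delta n$, then it maps all but $\lfloor\delta n\rfloor$ basis vectors into a proper subgroup. The proportion of such $F$ is $O_G\big(\binom{n}{\lfloor\delta n\rfloor}2^{-(1-\delta)n}\big)$, which is $o(1)$ for small $\delta$. By Proposition~\ref{P:Wood}(2), the codes therefore contribute $\mm(G)+o(1)$ to $\E|\Sur(K,G)|$. By Proposition~\ref{P:Wood}(1), all other surjections together contribute $o(1)$. Exactly $|G|^{n-1}$ homomorphisms have $F(\one)=g$, and all but $o(|G|^n)$ of them are codes. The lemma follows.
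\end{proof}

\begin{proposition}[Local distribution]\label{P:local}
For every nonempty finite set $P$ of primes, the isomorphism class of $(K_P,u)$ converges in total variation to $\mu_P$. In particular, $K$ is finite with probability tending to $1$.
\end{proposition}

\begin{proof}
Fix a finite pointed group $(G,g)$ whose order involves only primes in $P$. Choose $e$ such that $p^{e-1}$ kills the $p$-part of $G$ for each $p\in P$. Let $a=\prod_{p\in P}p^e$ and $B=K/aK$. Then $(K_P,u)\isom(G,g)$ if and only if $(B,u)\isom(G,g)$. Implied constants in this proof may depend on $G$ and $a$.

For a tuple $k=(k_p)_{p\in P}$ of non-negative integers, let
$$
V_k=\prod_{p\in P}(\Z/p\Z)^{k_p}\qquad\text{and}\qquad w_k=\prod_{p\in P}p^{k_p(k_p-1)/2}.
$$
Let $X_k(g)$ be the number of pairs $(\phi,N)$, where $\phi\in\Sur((B,u),(G,g))$ and $N$ is a subgroup of $\ker\phi$ with $(\ker\phi)/N\isom V_k$. Sorting by the isomorphism class of $B/N$ gives
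$$
X_k(g)=\sum_H\frac{1}{|\Aut(H)|}\sum_{\pi}\ \sum_{h\in\pi^{-1}(g)}|\Sur((B,u),(H,h))|.
$$
Here $H$ runs over isomorphism classes of groups killed by $a$, and $\pi$ runs over surjections $H\to G$ with kernel isomorphic to $V_k$. These sums are finite, so Lemma~\ref{L:moments} gives
$$
\E X_k(g)\to x_k:=\frac1{|G|}\sum_H\sum_\pi\frac{\mm(H)}{|\Aut(H)|}.
$$
Note that $x_k$ does not depend on $g$.

We claim that
\begin{equation}\label{E:decay}
w_kx_k=O\Big(\prod_{p\in P}p^{-k_p}\Big).
\end{equation}
Both sides factor over primes, so suppose $P=\{p\}$. A group $H$ that contributes has rank $d=k+j$ with $j\geq0$, and $p^j|pH|=|G|$. Since $H$ is determined by $d$ and $pH$, there are $O(1)$ such $H$. The kernel of $\pi$ is a $k$-dimensional subspace of $H[p]$, so there are $O(p^{jk})$ choices of $\pi$. If $d_i$ is the rank of $p^{i-1}H$, the standard formulas give
$$
|\wedge^2H|=p^{\sum_i d_i(d_i-1)/2}\qquad\text{and}\qquad |\Aut(H)|\geq 4^{-e}p^{\sum_i d_i^2}.
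$$
Hence $\mm(H)/|\Aut(H)|=O(p^{-d(d+1)/2})$. Now \eqref{E:decay} follows from
$$
\frac{k(k-1)}2+jk-\frac{d(d+1)}{2}=-k-\frac{j(j+1)}2.
$$

For $r\geq1$ and $t\geq 0$, the Gaussian binomial coefficients satisfy
$$
\sum_{i=0}^t(-1)^ip^{i(i-1)/2}\binom{r}{i}_p=(-1)^tp^{t(t+1)/2}\binom{r-1}{t}_p .
$$
So for every $r\geq 0$, the left-hand side differs from the indicator of $r=0$ by at most $p^{t(t+1)/2}\binom{r}{t+1}_p$. We apply this with $r$ the $p$-rank of $\ker\phi$, multiply over $p\in P$, and sum over $\phi$. If $\iota(g)$ is the number of isomorphisms $(B,u)\to(G,g)$, we obtain
$$
\Big|\iota(g)-\sum_{k\in\{0,\dots,t\}^P}(-1)^{\sum_p k_p}w_kX_k(g)\Big|\leq\sum_{0\neq k\in\{0,t+1\}^P}w_kX_k(g).
$$
Take expectations, let $n\to\infty$, and then let $t\to\infty$ using \eqref{E:decay}. This shows that $\E\,\iota(g)$ converges to a limit that does not depend on $g$.

The sum $\sum_{g\in G}\iota(g)$ is $|\Aut(G)|$ if $B\isom G$ and is $0$ otherwise. By Proposition~\ref{P:Wood}(3), the common limit is therefore $|\Aut(G)|\mu_P(G)/|G|$. Thus
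$$
\P((K_P,u)\isom(G,g))=\frac{\E\,\iota(g)}{|\Aut(G,g)|}\to\frac{|\Aut(G)|\,\mu_P(G)}{|G||\Aut(G,g)|}=\mu_P(G,g).
$$
Since $\mu_P$ is a probability measure on a countable set, the convergence holds in total variation.
\end{proof}

\section{Kernel vectors modulo all primes}\label{S:kernel}

Fix $0<\alpha\leq1/2$. A \emph{coin} is a random integer that takes exactly two values, each with probability at least $\alpha$, where the two values lie in $[-3,3]$ and differ by $1$ or $2$. A \emph{coin vector} has independent coins as its entries. A \emph{coin matrix} is an $n\times n$ matrix of coins that either has independent entries, or is symmetric with independent entries on and above the diagonal. In both of our models, $I-A\tr$ is a coin matrix for $\alpha=\min(q,1-q)$. In this section and the next, $c>0$ and all implied constants depend only on $\alpha$, and $c$ may change from line to line.

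Let $\F$ be $\Q$, or $\F_p$ with $p$ odd. If $x$ is a coin vector and $U\subset\F^n$ is a subspace of codimension $k$, then
\begin{equation}\label{E:Odl}
\P(x\in U)\leq(1-\alpha)^k,
\end{equation}
because on $U$ some $k$ coordinates are determined by the others. This observation is due to Odlyzko \cite{Odl}.

For an odd prime $p$ and a vector $v$ over $\F_p$, let $\rho(v)$ be the supremum of $\P(x\cdot v=b)$ over all coin vectors $x$ and all $b\in\F_p$. By conditioning, $\rho(v)\leq\rho(v_J)$ for every set $J$ of indices. The next lemma is a case of Hal\'asz's inequality \cite{Hal}; see also \cite{FJLS} for versions over $\F_p$.

\begin{lemma}\label{L:Halasz}
Let $p$ be odd. Suppose that all coordinates of $v\in\F_p^m$ are nonzero and that no value occurs more than $h$ times. Then $\rho(v)\leq 1/p+O(hm^{-3/2})$.
\end{lemma}

\begin{proof}
A coin $x$ whose values differ by $d\in\{1,2\}$ satisfies $|\E e^{2\pi i\theta x}|\leq e^{-4\alpha\|d\theta\|^2}\leq e^{-\alpha\|2\theta\|^2}$. Since $2$ is invertible in $\F_p$, Fourier inversion gives
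$$
\rho(v)\leq\frac1p\sum_{t\in\F_p}e^{-\alpha f(t)},\qquad\text{where }f(t)=\sum_{j=1}^m\|tv_j/p\|^2.
$$
Let $\Theta_y=\{t: f(t)\leq y\}$ and $S(t)=\sum_je^{2\pi itv_j/p}$. For $t\in\Theta_{m/100}$, the real part of $S(t)$ is at least $m-2\pi^2f(t)\geq m/2$. We have $\sum_tS(t)=0$ and $\sum_t|S(t)|^2\leq pmh$. Hence $\Theta_{m/100}\neq\F_p$ and $|\Theta_{m/100}|\leq 4ph/m$.

Let $1\leq y\leq m/100$ and $r=\lfloor\sqrt{m/(100y)}\rfloor$. Since $\sqrt f$ is subadditive, the $r$-fold sumset of $\Theta_y$ lies in $\Theta_{m/100}$. The Cauchy-Davenport inequality now gives
$$
|\Theta_y|-1\leq |\Theta_{m/100}|/r=O(ph\sqrt y\,m^{-3/2}).
$$
Therefore
$$
\sum_{t\neq0}e^{-\alpha f(t)}\leq\sum_{y=1}^{\lfloor m/100\rfloor}(|\Theta_y|-1)e^{-\alpha(y-1)}+pe^{-\alpha(m/100-1)}=O(phm^{-3/2}).\qedhere
$$
\end{proof}

Let $M$ be a coin matrix, and fix $Y\subset[n]$ with $|Y|\leq\sqrt n$. We call $v\in\F_p^n$ a \emph{$Y$-kernel vector} if $v\neq0$ and $(Mv)_i=0$ for all $i\notin Y$. We first show that such vectors have large support.

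\begin{lemma}\label{L:sparse}
There is an $\epsilon\in(0,1/80]$, depending only on $\alpha$, such that with probability $1-O(e^{-cn})$, every $Y$-kernel vector modulo every odd prime has more than $2\epsilon n$ nonzero coordinates.
\end{lemma}

\begin{proof}
Let $\epsilon\leq\min(\alpha/20,1/80)$, and fix a set $S$ of $s=\lfloor2\epsilon n\rfloor$ columns. Choose two disjoint sets of $\lfloor n/3\rfloor$ rows outside $S\cup Y$. Let $M_1$ and $M_2$ be the corresponding submatrices with columns in $S$. Even when $M$ is symmetric, all entries of $M_1$ and $M_2$ are independent.

Work over $\Q$ or over a fixed $\F_p$ with $p$ odd, and expose the rows of $M_i$ one at a time. By \eqref{E:Odl}, each row raises the rank with conditional probability at least $\alpha$, until the rank reaches $s$. By Chernoff's bound, $M_i$ has rank less than $s$ with probability at most $e^{-c_1n}$, where $c_1>0$ does not depend on $\epsilon$.

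If $M_1$ has rank $s$ over $\Q$, it has a nonzero $s\times s$ minor of absolute value at most $(3\sqrt n)^n$. It then has rank $s$ modulo all but at most $n^2$ primes. At each of the remaining odd primes we use $M_2$. So with probability at least $1-(n^2+1)e^{-c_1n}$, no $Y$-kernel vector modulo any odd prime is supported in $S$. We choose $\epsilon$ so small that $\binom ns\leq e^{c_1n/2}$, and sum over $S$.
\end{proof}

We fix this $\epsilon$ from now on, and put
$$
\delta_p:=\frac1p+n^{-3/2}.
$$

\begin{proposition}[Anti-concentration of kernel vectors]\label{P:kernel}
With probability $1-O(e^{-cn})$, every $Y$-kernel vector $v$ modulo every odd prime $p$ satisfies $\rho(v_{[n]\setminus Y})=O(\delta_p)$.
\end{proposition}

\begin{proof}
Let $m=\lfloor\epsilon n\rfloor$. By Lemma~\ref{L:sparse}, we need only consider $Y$-kernel vectors $v$ with at least $m$ nonzero coordinates outside $Y$. For such a $v$, let $h\leq m$ be the least integer for which there is a set $J\subset[n]\setminus Y$ of size $m$ on which $v$ is nowhere zero and takes no value more than $h$ times. By Lemma~\ref{L:Halasz},
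$$
\rho(v_J)\leq 1/p+O(hn^{-3/2}).
$$
If $h<\max(1/\epsilon,n^{5/4}/p)$, then this is $O(\delta_p)$, as required. Otherwise we call $(p,v)$ \emph{bad}. A bad pair satisfies
\begin{equation}\label{E:bad}
\rho(v_J)\leq 2hn^{-5/4}<1.
\end{equation}
We will show that bad pairs are unlikely to exist.

We first attach to a bad pair some data that does not involve $p$. Call a nonzero element of $\F_p$ \emph{popular} if $v$ takes it as a value at least $h$ times outside $Y$. There are at most $n/h$ popular values. By the minimality of $h$, fewer than $m$ coordinates outside $Y$ have a nonzero value that is not popular. Let $W$ be the $n\times s$ matrix of zeros and ones with the following columns:
\begin{itemize}
\item for each popular value, the indicator vector of the coordinates outside $Y$ where $v$ takes that value,
\item the standard basis vector $e_i$, for each $i$ such that $i\in Y$ or $v_i$ is nonzero and not popular.
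\end{itemize}
Then $v\in W\F_p^s$ and $s\leq n/h+m+\sqrt n\leq3\epsilon n$. The matrix $W$ can be specified by giving each coordinate one of at most $n/h+2$ labels. So for each $h$ there are at most $(3n/h)^n$ possibilities for $W$.

Let $R=[n]\setminus(Y\cup J)$, and let $N$ be the integer matrix formed by the rows of $MW$ indexed by $R$. There is a set $Z\subset R$ with $|Z|\leq 2s\leq 6\epsilon n$ such that the rows indexed by $Z$ span the row space of $N$, both over $\Q$ and over $\F_p$.

Now fix $(h,J,W,Z)$. We bound the probability that some bad pair has this data. Condition on the rows of $M$ indexed by $Z$. Let $\Lambda\subset\Z^s$ be generated by the corresponding rows of $N$, and let $\Delta$ be the order of the torsion subgroup of $\Z^s/\Lambda$. Either $\Delta=1$ or $\Delta$ divides a nonzero minor of $N$, so $\Delta$ has at most $n^2$ prime factors. Call $(p',v')$ \emph{admissible} if $p'$ is an odd prime and
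$$
v'\in W\F_{p'}^s,\qquad (Mv')_i=0\text{ for all }i\in Z,\qquad\rho(v'_J)\leq2hn^{-5/4}.
$$
We make a list that contains one admissible pair for each prime $p'\mid\Delta$, and a single admissible pair with $p'\nmid\Delta$, whenever these exist. The list has at most $n^2+1$ members and depends only on the rows we have conditioned on.

Suppose that a bad pair $(p,v)$ has the given data. It is admissible by \eqref{E:bad}. We claim that some listed pair $(p',v')$ satisfies
\begin{equation}\label{E:allrows}
(Mv')_i=0\quad\text{for all }i\in R.
\end{equation}
If $p\mid\Delta$, take the listed pair with $p'=p$. Then \eqref{E:allrows} holds because the rows indexed by $Z$ span the row space of $N$ over $\F_p$. If $p\nmid\Delta$, take the listed pair with $p'\nmid\Delta$. Every row of $N$ lies in $\Q\Lambda\cap\Z^s$, so $\Delta$ times that row lies in $\Lambda$, and again \eqref{E:allrows} holds.

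The entries $M_{ij}$ with $i\in R\setminus Z$ and $j\in J$ are independent of one another and of all the other entries in the rows indexed by $R$. This is true in the symmetric case too, since $R$ and $J$ are disjoint. Also, $|R\setminus Z|\geq(1-8\epsilon)n$. So each listed pair satisfies \eqref{E:allrows} with conditional probability at most $(2hn^{-5/4})^{(1-8\epsilon)n}$.

There are at most $4^n$ choices of $(J,Z)$. Hence a bad pair exists with probability at most
$$
\sum_{h=1}^m 4^n\Big(\frac{3n}{h}\Big)^n(n^2+1)\big(2hn^{-5/4}\big)^{(1-8\epsilon)n}\leq n(n^2+1)\,24^n\,n^{-(1/4-10\epsilon)n}.
$$
Since $\epsilon\leq1/80$, this is $O(e^{-n})$.
\end{proof}

\section{Large primes}\label{S:large}

In this section $L\geq2$, and terms $o(1)$ tend to $0$ as $n\to\infty$ at a rate depending only on $\alpha$. The following lemma lets us sum over primes.

\begin{lemma}\label{L:sum}
Let $B$ be a random square integer matrix of size $n$ or $n-1$ with entries in $[-3,3]$. Let $x$ be a coin vector independent of $B$. Suppose that
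\begin{enumerate}
\item[(a)] with probability $1-o(1)$, every nonzero vector $v$ in the left kernel of $B$ modulo any odd prime $p$ has $\rho(v)=O(\delta_p)$, and
\item[(b)] $\P(p\mid\det B)=O(\delta_p^{1/4})$ for every odd prime $p$.
\end{enumerate}
Then the probability that, modulo some prime $p>L$, the matrix $B$ is singular and $x$ lies in its column space is $O(L^{-1/4})+o(1)$.
\end{lemma}

\begin{proof}
Letting $p\to\infty$ in (b) shows that $\P(\det B=0)=o(1)$. Condition on a value of $B$ for which $\det B\neq0$ and the event in (a) holds. If $p\mid\det B$, then the column space is orthogonal to a nonzero left kernel vector, so it contains $x$ with probability $O(\delta_p)$. By Hadamard's inequality, $\det B$ has $O(n\log n)$ prime factors. Thus the primes $p>n^{3/2}$ contribute $O(n^{-1/2}\log n)$. For $p\leq n^{3/2}$ we have $\delta_p\leq 2/p$. Averaging over $B$ and using (b), we find that these primes contribute $O(\sum_{p>L}p^{-5/4})=O(L^{-1/4})$.
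\end{proof}

We will apply Lemma~\ref{L:sparse} with $Y=\emptyset$ together with the following form of Markov's inequality. If an event $\mathcal{E}$ forces at least $\epsilon n$ of the events $\mathcal{E}_1,\dots,\mathcal{E}_n$ to occur, then
\begin{equation}\label{E:avg}
\P(\mathcal{E})\leq\epsilon^{-1}\max_j\P(\mathcal{E}_j).
\end{equation}

\subsection{Matrices with independent entries}

\begin{proposition}\label{P:directed}
Let $M$ be a coin matrix with independent entries. The probability that $[\,M\mid\one\,]$ has rank less than $n$ modulo some prime $p>L$ is $O(L^{-1/4})+o(1)$.
\end{proposition}

\begin{proof}
Let $x_j$ be the $j$th column of $M$, and let $B_j$ be obtained from $M$ by replacing $x_j$ with $\one$. We check that Lemma~\ref{L:sum} applies to $(B_j,x_j)$. Condition (a) follows from Proposition~\ref{P:kernel} for $M\tr$ with $Y=\{j\}$.

For (b), expose the columns of $B_j$ one at a time, starting with $\one$. If $B_j$ is singular modulo $p$, then for some $1\leq k<n$ the column in position $n-k+1$ lies in the span of the $n-k$ earlier columns. By \eqref{E:Odl}, this has probability at most $(1-\alpha)^k$. A nonzero vector orthogonal to the earlier columns is a $Y$-kernel vector of $M\tr$, for a fixed set $Y$ of size $k+1$. So when $k+1\leq\sqrt n$, Proposition~\ref{P:kernel} shows that the probability is also $O(\delta_p)$, and hence is $O(\delta_p^{1/2}(1-\alpha)^{k/2})$. Summing over $k$ gives $\P(p\mid\det B_j)=O(\delta_p^{1/2})$, which proves (b).

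Now suppose that the conclusion of Lemma~\ref{L:sparse} holds for $M$, and that $[\,M\mid\one\,]$ has rank less than $n$ modulo $p$. Then every $B_j$ is singular modulo $p$, and $M$ has a kernel vector with at least $\epsilon n$ nonzero coordinates. For each such coordinate $j$, the vector $x_j$ lies in the column space of $B_j$. The proposition follows from \eqref{E:avg} and Lemma~\ref{L:sum}.
\end{proof}

\subsection{Symmetric matrices}

Let $T$ be a symmetric coin matrix. Let $T_j$ be obtained from $T$ by deleting row $j$ and column $j$. Let $t_j$ be the $j$th diagonal entry, and let $x_j$ be the rest of column $j$. Then $T_j$, $x_j$, and $t_j$ are independent. If $T$ has a kernel vector modulo $p$ whose $j$th coordinate is nonzero, then $x_j$ lies in the column space of $T_j$ modulo $p$.

\begin{lemma}\label{L:symdet}
For every odd prime $p$, we have $\P(p\mid\det T)=O(\delta_p^{1/4})$.
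\end{lemma}

\begin{proof}
We work over $\F_p$. By Lemma~\ref{L:sparse} and \eqref{E:avg}, it suffices to bound, for each $j$, the probability that $T$ has a kernel vector with nonzero $j$th coordinate.

The probability that $T_j$ is singular and $x_j$ lies in its column space is $O(\delta_p)$, by Proposition~\ref{P:kernel} with $Y=\emptyset$.

If $T_j$ is invertible, then $T$ is singular only when $Q(x_j)=0$, where $Q(x)=x\tr T_j^{-1}x-t_j$. Here we use the decoupling argument of Costello, Tao, and Vu \cite{CTV}. Fix a set $Y$ of $\lfloor\sqrt{n-1}\rfloor$ indices of $T_j$. Condition on $t_j$, and on an invertible $T_j$ that satisfies the conclusion of Proposition~\ref{P:kernel} for this $Y$. Write $x_j=y+z$, where $y$ is supported on $Y$ and $z$ is supported off $Y$. Let $y',z'$ be independent copies of $y,z$. Two applications of the Cauchy-Schwarz inequality give
\begin{align*}
\P(Q(x_j)=0)^4&\leq\P\big(Q(y+z)=Q(y'+z)=Q(y+z')=Q(y'+z')=0\big)\\
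&\leq\P\big((z-z')\cdot T_j^{-1}(y-y')=0\big).
\end{align*}
We have $\P(y=y')\leq(1-\alpha)^{|Y|}=O(\delta_p)$. When $y\neq y'$, the vector $T_j^{-1}(y-y')$ is a $Y$-kernel vector of $T_j$. Conditioning on $y,y',z'$, we see that the last probability is $O(\delta_p)$.
\end{proof}

\begin{proposition}\label{P:symmetric}
Let $\xi$ be a coin vector independent of $T$. The probability that $[\,T\mid\xi\,]$ has rank less than $n$ modulo some prime $p>L$ is $O(L^{-1/4})+o(1)$. The same bound holds for the probability that $T$ has corank at least $2$ modulo some prime $p>L$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:kernel} and Lemma~\ref{L:symdet}, we may apply Lemma~\ref{L:sum} to $(T,\xi)$ and to each $(T_j,x_j)$.

Suppose that $T$ has corank at least $2$ modulo $p$. For every $j$ there is a nonzero kernel vector that vanishes at $j$, so $T_j$ is singular modulo $p$. If the conclusion of Lemma~\ref{L:sparse} holds for $T$, then $x_j$ lies in the column space of $T_j$ for at least $\epsilon n$ values of $j$. So \eqref{E:avg} and Lemma~\ref{L:sum} give the second assertion.

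If $T$ has corank exactly $1$ and $[\,T\mid\xi\,]$ has rank less than $n$, then $\xi$ lies in the column space of $T$. Lemma~\ref{L:sum} for $(T,\xi)$ now gives the first assertion.
\end{proof}

\begin{corollary}\label{C:switch}
Let $A$ be the adjacency matrix of $E_{n,1/2}$. The probability that $[\,I-A\mid\one\,]$ has rank less than $n$ modulo some prime $p>L$ is $O(L^{-1/4})+o(1)$.
\end{corollary}

\begin{proof}
The matrix $S=2A-\one\one\tr$ is a uniformly random symmetric matrix with entries $\pm1$. Let $\xi\in\{\pm1\}^n$ be uniform and independent of $A$, and let $\Sigma$ be the diagonal matrix with diagonal $\xi$. For every value of $\xi$, the matrix $\Sigma S\Sigma$ has the same distribution as $S$. So $T=\Sigma S\Sigma-2I$ is a symmetric coin matrix independent of $\xi$.

If $[\,I-A\mid\one\,]$ has rank less than $n$ modulo $p$, then there is a nonzero $v\in\F_p^n$ with $Av=v$ and $\one\cdot v=0$. Then $Sv=2v$, so $w=\Sigma v$ satisfies $Tw=0$ and $\xi\cdot w=0$. Hence $[\,T\mid\xi\,]$ has rank less than $n$ modulo $p$, and Proposition~\ref{P:symmetric} applies.
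\end{proof}

\section{Theorems for random graph algebras}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Pi_n^L$ be the probability that $K$ is finite and that the $p$-part of $(K,u)$ lies in $\cS_p$ for every $p\leq L$. By Proposition~\ref{P:local},
$$
\lim_{n\to\infty}\Pi_n^L=\prod_{p\leq L}\mu_p(\cS_p).
$$
Since $\Pi_n\leq\Pi_n^L$, letting $L\to\infty$ gives the upper bound.

Suppose that $K$ is finite. Its $p$-part is generated by $u$ exactly when $[\,I-A\tr\mid\one\,]$ has rank $n$ modulo $p$. Its $p$-part is cyclic exactly when $I-A\tr$ has corank at most $1$ modulo $p$. So for all large $L$ we have
$$
\Pi_n\geq\Pi_n^L-O(L^{-1/4})-o(1).
$$
In case (1) this follows from Proposition~\ref{P:directed} or Corollary~\ref{C:switch}, and in case (2) it follows from Proposition~\ref{P:symmetric}. We let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Cuntz}]
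In both models, with probability at least $1-n^2(1-q^2)^{n-2}$, every ordered pair of vertices is joined by a walk of length two. The graph is then strongly connected and is not a single cycle, so Lemma~\ref{L:dictionary} applies.

Take $\cS_p$ to be, in turn, the set of $(G,g)$ such that $g$ generates $G$, such that $g$ has maximal order, and such that $G$ is cyclic. All three choices satisfy the condition on $\cS_p$ in Theorem~\ref{T:main}(1), and the third also satisfies the condition in Theorem~\ref{T:main}(2). Lemma~\ref{L:localprob} evaluates the three products, and Proposition~\ref{P:smaller} gives the strict inequality.
\end{proof}

\section{Shifts and regular graphs}\label{S:further}

The classification of shifts involves one further invariant, the sign of $\det(I-A)$. Let $A$ range over irreducible matrices that are not permutation matrices. Franks \cite{Fra} proved that $K$ together with this sign is a complete invariant for flow equivalence of the two-sided shifts. Matsumoto and Matui \cite{MM} proved that $(K,u)$ together with this sign is a complete invariant for continuous orbit equivalence of the one-sided shifts. In the directed model, the sign is asymptotically independent of $(K,u)$.

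\begin{lemma}\label{L:sign}
In the model $D_{n,q}$, let $\mathcal{E}$ be any event that is determined by $(K,u)$ and implies that $K$ is finite. Then
$$
\Big|\P\big(\mathcal{E}\text{ and }\det(I-A)<0\big)-\tfrac12\P(\mathcal{E})\Big|\leq(1-q^4)^{\lfloor n/2\rfloor}.
$$
\end{lemma}

\begin{proof}
Consider the $2\times2$ diagonal blocks of $M=I-A\tr$ indexed by the pairs $\{2i-1,2i\}$. They are independent, and each is zero with probability $q^4$. On the event that some block is zero, take the first such block and exchange the two columns of $M$ that pass through it. This changes none of the diagonal blocks, so it is an involution. It preserves the probability measure, because the other entries of the two columns are independent and identically distributed. It fixes the lattice $M\Z^n$, and hence $(K,u)$, and it negates $\det M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shift}]
The full shift on $N\geq 2$ symbols has $(K,u)=(\Z/(N-1)\Z,1)$ and $\det(I-A)=1-N<0$. So, up to an event of probability $o(1)$, the two-sided shift of $D_{n,q}$ is flow equivalent to a full shift exactly when $K$ is finite cyclic and $\det(I-A)<0$. Likewise, the one-sided shift is continuously orbit equivalent to a full shift exactly when, in addition, $u$ generates $K$. The theorem follows from Theorem~\ref{T:main}(1) and Lemmas~\ref{L:localprob} and \ref{L:sign}.
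\end{proof}

Finally, fix $r\geq3$. For even $n$, let $G_{n,r}$ be the multigraph whose adjacency matrix is the sum of the adjacency matrices of $r$ independent uniformly random perfect matchings on $n$ vertices. Jacelon and Khavkine found that Cuntz polygons are very rare in this model, and asked whether their probability tends to zero. It does, because here $u$ is far from uniformly distributed.

\begin{proposition}\label{P:regular}
The probability that $C^*(G_{n,r})$ is isomorphic to a Cuntz polygon tends to $0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Since $(I-A)\one=(1-r)\one$, we have $(r-1)u=0$. If the algebra is a Cuntz polygon, then $K$ is finite and $u$ has maximal order, so $(r-1)K=0$. Thus $K_P=0$ for every finite set $P$ of primes not dividing $2(r-1)$. By \cite[Theorem 6.3]{Jac}, which adapts work of Nguyen and Wood on regular graphs, for such $P$ we have
$$
\P(K_P=0)\to\prod_{p\in P}\prod_{i\geq1}(1-p^{1-2i})\leq\prod_{p\in P}(1-p^{-1}).
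$$
The right-hand side can be made arbitrarily small by enlarging $P$.
\end{proof}

\begin{thebibliography}{FJLS21}

\bibitem[CTV06]{CTV} K.~Costello, T.~Tao, and V.~Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006), 395--413.

\bibitem[CK80]{CK} J.~Cuntz and W.~Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. 56 (1980), 251--268.

\bibitem[FJLS21]{FJLS} A.~Ferber, V.~Jain, K.~Luh, and W.~Samotij, \emph{On the counting problem in inverse Littlewood-Offord theory}, J. Lond. Math. Soc. 103 (2021), 1333--1362.

\bibitem[Fra84]{Fra} J.~Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems 4 (1984), 53--66.

\bibitem[Hal77]{Hal} G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.

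\bibitem[Jac22]{Jac} B.~Jacelon, \emph{Random amenable $C^*$-algebras}, arXiv:2210.02319.

\bibitem[JK23]{JK} B.~Jacelon and I.~Khavkine, \emph{Operator $K$-theoretic analysis of random adjacency matrices}, arXiv:2307.01861.

\bibitem[MM14]{MM} K.~Matsumoto and H.~Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz-Krieger algebras}, Kyoto J. Math. 54 (2014), 863--877.

\bibitem[NW22a]{NW22} H.~H. Nguyen and M.~M. Wood, \emph{Random integral matrices: universality of surjectivity and the cokernel}, Invent. Math. 228 (2022), 1--76.

\bibitem[NW22b]{NW} H.~H. Nguyen and M.~M. Wood, \emph{Local and global universality of random matrix cokernels}, arXiv:2210.08526.

\bibitem[Odl88]{Odl} A.~M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem[Phi00]{Phi} N.~C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. 5 (2000), 49--114.

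\bibitem[R{\o}r95]{Ror} M.~R{\o}rdam, \emph{Classification of Cuntz-Krieger algebras}, $K$-Theory 9 (1995), 31--58.

\bibitem[SW22]{SW} W.~Sawin and M.~M. Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.

\bibitem[Woo17]{W17} M.~M. Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer. Math. Soc. 30 (2017), 915--958.

\bibitem[Woo18]{W18} M.~M. Wood, \emph{Cohen-Lenstra heuristics and local conditions}, Res. Number Theory 4 (2018), article 41.

\bibitem[Woo19]{W19} M.~M. Wood, \emph{Random integral matrices and the Cohen-Lenstra heuristics}, Amer. J. Math. 141 (2019), 383--398.

\bibitem[Xia26]{Xia} Z.~Xiang, \emph{Almost all graphs are determined by their generalized spectrum}, arXiv:2610.11047.

\end{thebibliography}

\end{document}
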